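# A short proof of the matching with shift theorem for one-dimensional Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet, Giardinà and Redig showed that the longest pattern occurring twice among $n$ symbols of a Gibbs sequence has length $\alpha^{-1}\log n$ up to a tight error, where $\alpha=p(U)-p(2U)/2$. We give a short proof, starting from the definition of a Gibbs measure. One Cauchy–Schwarz estimate bounds the first moment by a geometric sum and the second moment by the square of the same sum. No classification of overlaps, mixing rate or ergodicity is needed. The proof also covers two independent sequences and yields tail bounds.

## 1. Introduction

A repeat in a long string is evidence of structure only if it is longer than the repeats that chance produces. One therefore wants to know how long these are. This is a birthday problem for the patterns of length $k$ in a string of length $n$. Its difficulty is that nearby patterns share most of their symbols.

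For i.i.d. and Markov sequences, logarithmic growth of the longest match was proved by Arratia and Waterman [1]. Under mixing hypotheses, Karlin and Ost [6] obtained extreme value laws for common words, and Szpankowski [10] found the growth of the longest repeat. Collet, Giardinà and Redig [3] treated Gibbs measures with exponentially decaying interaction. Their main result, Theorem 4.1 of [3], says that the number of matches passes from infinity to zero within a bounded window around $k=\alpha^{-1}\log n$. Their first moment is split into three ranges of shifts, and their second moment into three classes of overlaps, with further cases according to the order of the indices. The proof also uses higher power sums of pattern probabilities, a mixing estimate and ergodicity.

Later work gives almost sure results for more general systems: see [2] for two sequences, and Zhao [12], Kirsebom, Kunde, Persson and Todd [7] and Shaabanian [9] for a single sequence or orbit. These proofs also separate cases according to the gaps between indices. In our notation, their single-sequence lower bounds require $ne^{-\alpha k}$ to exceed a power of $\log n$, so they do not reach the bounded window.

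In this paper we prove the full theorem of [3] from one observation. If an event forces two groups of symbols, one to the left of the other, to determine each other, then each of these symbols costs a factor $e^{-\alpha}$. This applies to a single match, whatever the shift. It also applies to a pair of matches between the two halves of the string, however the patterns overlap. The second moment method then produces a match with positive probability, and repeating the trial in disjoint blocks makes the probability of failure exponentially small.

The moment method and the scale are those of [3], and the other devices have precedents too. Szpankowski applies the Cauchy–Schwarz inequality to self-overlapping words ([10] and [11], Chapter 4). Separating two paths in a second moment by an inequality of this kind is familiar from intersections of Markov chains [8]. Counting only matches between two separate stretches is done in [5], and repeated trials in blocks are classical for longest runs. Our contribution is to reduce all the overlap estimates to Lemma 2.3.

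Section 2 contains the definitions and two lemmas. Section 3 treats the first moment, Section 4 the main theorem, and Section 5 two independent strings.

## 2. Definitions and preliminaries

### 2.1. Patterns and shift-matches

Let $\mathcal A$ be a finite alphabet with at least two symbols. For $\sigma\in\mathcal A^{\mathbb Z}$ and $B\subseteq\mathbb Z$, let $\sigma_B$ be the restriction of $\sigma$ to $B$, and let $\mathcal F_B$ be the sigma-field it generates. Intervals are finite intervals of integers. Given $k\ge1$, the *window* at $i$ and its *pattern* are
$$I_i=\{i+1,\dots,i+k\},\qquad W_i=W_i(\sigma)=(\sigma(i+1),\dots,\sigma(i+k)).$$

**Definition 2.1.** The number of shift-matches is
$$N=N(\sigma,n,k)=\sum_{0\le i<j\le n-k}\mathbf 1\{W_i=W_j\}.$$
The maximal shift-match $M(\sigma,n)$ is the largest $k$ with $N(\sigma,n,k)>0$, or $0$ if there is none.

Thus, for $k\ge1$, we have $M(\sigma,n)\ge k$ if and only if $N(\sigma,n,k)>0$.

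### 2.2. Gibbs measures and pressure

An *interaction* is a translation-invariant family of $\mathcal F_A$-measurable real functions $U(A,\cdot)$, indexed by the nonempty finite sets $A\subset\mathbb Z$. We assume only that
$$b:=\sum_{A:\,\min A=0}(1+\operatorname{diam}A)\,\sup_\sigma|U(A,\sigma)|<\infty. \tag{2.1}$$
This includes the interactions of [3], for which the sum converges with a weight $e^{\gamma\operatorname{diam}A}$, $\gamma>0$.

Let $\mathbb P$ be a stationary *Gibbs measure* for $U$. This means that for finite $\Lambda$, given that $\sigma=\zeta$ outside $\Lambda$, the conditional probability of $\sigma_\Lambda=w$ is proportional to $e^{-H^\zeta_\Lambda(w)}$, where
$$H_\Lambda^\zeta(w)=\sum_{A\cap\Lambda\ne\varnothing}U(A,w\zeta_{\Lambda^c}).$$
For $w\in\mathcal A^k$ put $\mathbb P(w)=\mathbb P(W_0=w)$ and $H_k(w)=\sum_{A\subseteq\{1,\dots,k\}}U(A,w)$. The partition function, the pressure and the constant $\alpha$ are
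$$Z_k(U)=\sum_{w\in\mathcal A^k}e^{-H_k(w)},\qquad p(U)=\lim_{k\to\infty}\frac{\log Z_k(U)}k,\qquad \alpha=p(U)-\frac{p(2U)}2 .$$

We write $x\preceq y$, or $y\succeq x$, if $x\le Cy$ for a constant $C$ depending only on the alphabet and the interaction. We write $x\approx y$ if $x\preceq y\preceq x$.

### 2.3. Two lemmas

The first lemma is standard (compare [4], Chapter 8, and [3], Section 2). We prove it so that nothing about Gibbs measures has to be quoted.

**Lemma 2.2.** *The pressure exists and $\alpha>0$. For every interval $I$ and every $E\in\mathcal F_I$,*
$$\mathbb P(E\mid\mathcal F_{I^c})\approx\mathbb P(E)\quad\text{almost surely}. \tag{2.2}$$
*If $B$ is a union of at most two intervals, then*
$$\sum_{x\in\mathcal A^B}\mathbb P(\sigma_B=x)^2\approx e^{-2\alpha|B|}. \tag{2.3}$$

**Proof.** Cut $\mathbb Z$ between two neighbouring sites. Exactly $\operatorname{diam}A$ translates of a set $A$ meet both sides, so the terms of $U$ that cross the cut have total absolute value at most $b$. Hence
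$$|\log Z_{k+l}-\log Z_k-\log Z_l|\le b,\qquad |H^\zeta_{I_0}-H_k|\le 2b .$$
By the first inequality, $\log Z_k+b$ is subadditive and $\log Z_k-b$ is superadditive. Fekete's lemma shows that $p(U)$ exists and that $|\log Z_k-kp(U)|\le b$. The second inequality then gives
$$\mathbb P(W_0=w\mid\mathcal F_{I_0^c})\approx e^{-H_k(w)-kp(U)}\approx\mathbb P(w), \tag{2.4}$$
where the last relation is the expectation of the first. Summing over patterns and translating gives (2.2).

By (2.4) and the estimate on $Z_k$ applied to $2U$,
$$\sum_{w\in\mathcal A^k}\mathbb P(w)^2\approx Z_k(2U)\,e^{-2kp(U)}\approx e^{-2\alpha k}.$$
This is (2.3) for one interval. For two disjoint intervals, the probabilities factorize up to constants by (2.2), and so does the sum.

Finally, by (2.4) with $k=1$, every symbol has conditional probability at least some $\varepsilon>0$ given all other sites. As $|\mathcal A|\ge2$, this probability is also at most $1-\varepsilon$. So $\sum_w\mathbb P(w)^2\le\max_w\mathbb P(w)\le(1-\varepsilon)^k$, and $\alpha>0$. $\square$

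We say that $\sigma_B$ and $\sigma_{B'}$ *determine each other on* an event $E$ if any two configurations in $E$ agree on $B$ exactly when they agree on $B'$.

**Lemma 2.3.** *Let each of $B,B'$ be a union of at most two intervals, with $\max B<\min B'$. If $\sigma_B$ and $\sigma_{B'}$ determine each other on $E$, then*
$$\mathbb P(E)\preceq e^{-\alpha|B|}\,e^{-\alpha|B'|}.$$

**Proof.** Let $G$ be the set of values $(x,y)$ taken by $(\sigma_B,\sigma_{B'})$ on $E$. Each $x$ and each $y$ occurs in at most one pair of $G$. Apply (2.2) to the smallest interval containing $B$, and then the Cauchy–Schwarz inequality:
$$\mathbb P(E)\preceq\sum_{(x,y)\in G}\mathbb P(\sigma_B=x)\,\mathbb P(\sigma_{B'}=y)\le\Big(\sum_x\mathbb P(\sigma_B=x)^2\Big)^{1/2}\Big(\sum_y\mathbb P(\sigma_{B'}=y)^2\Big)^{1/2}.$$
Now use (2.3). $\square$

## 3. The mean number of shift-matches

Put
$$k^*(n)=\frac{\log n}{\alpha},\qquad \xi=ne^{-\alpha k}=e^{\alpha(k^*(n)-k)}.$$
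The following statement contains Theorem 3.1 of [3].

**Theorem 3.1.** *For all $n,k\ge1$ we have $\mathbb EN\preceq\xi+\xi^2$. If $n\ge4k$, then also $\mathbb EN\succeq\xi^2$. Consequently, for positive integers $k=k(n)$:*

1. *If $k^*(n)-k(n)\to\infty$, then $\mathbb EN\to\infty$.*
2. *If $k(n)-k^*(n)\to\infty$, then $\mathbb EN\to0$.*
3. *If $k(n)-k^*(n)$ is bounded, then $0<\liminf\mathbb EN\le\limsup\mathbb EN<\infty$.*

**Proof.** Fix $i<j$, and take $B=I_i$ and $B'=I_j\setminus I_i$. These are intervals, with $B'$ to the right of $B$. On the event $\{W_i=W_j\}$, the restriction $\sigma_B$ determines $W_j$, and hence $\sigma_{B'}$. Conversely, $\sigma_B$ is recovered from $\sigma_{B'}$ by reading the equations
$$\sigma(u)=\sigma(u+j-i),\qquad u\in B,$$
in decreasing order of $u$. Indeed, the site $u+j-i$ either lies in $B'$ or is a site of $B$ already treated. Lemma 2.3 therefore gives $\mathbb P(W_i=W_j)\preceq e^{-\alpha|I_i\cup I_j|}$, so that
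$$\mathbb EN\preceq D:=\sum_{0\le i,j\le n-k}e^{-\alpha|I_i\cup I_j|}.$$
Since $|I_i\cup I_j|=\min(k+|i-j|,\,2k)$, we have
$$D\le ne^{-\alpha k}\sum_{l\in\mathbb Z}e^{-\alpha|l|}+n^2e^{-2\alpha k}\preceq\xi+\xi^2. \tag{3.1}$$

For the lower bound, let $n\ge4k$ and $h=\lfloor n/2\rfloor$. We count only the matches between the two halves of the string:
$$S=\sum_{i\in J}\sum_{j\in J+h}\mathbf 1\{W_i=W_j\}\le N,\qquad J=\{0,\dots,h-k\}. \tag{3.2}$$
Here $I_i\subseteq[1,h]$, $I_j\subseteq[h+1,2h]$ and $n/4\le|J|\le n$. By (2.2) and (2.3),
$$\mathbb ES\approx|J|^2\sum_{w\in\mathcal A^k}\mathbb P(w)^2\approx\xi^2. \tag{3.3}$$

In cases 1, 2 and 3, respectively, $\xi$ tends to infinity, tends to zero, or stays between two positive constants. In cases 1 and 3 we have $n\ge4k(n)$ for large $n$. The three statements follow. $\square$

## 4. Second moment estimate and the main theorem

Statements 1–3 below are Theorem 4.1 of [3]. We derive them from two bounds that hold for finite $n$.

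**Theorem 4.1.** *There is $c>0$, depending only on $\mathcal A$ and $U$, such that*
$$\mathbb P(N>0)\ge c\Big(\frac{\xi}{1+\xi}\Big)^2\qquad\text{for }k\ge1,\ n\ge4k, \tag{4.1}$$
$$\mathbb P(N\le m)\le2^{m+1}e^{-c\xi}\qquad\text{for }n,k\ge1,\ m\ge0. \tag{4.2}$$
*Moreover, for positive integers $k=k(n)$ and every integer $m\ge1$:*

1. *If $k^*(n)-k(n)\to\infty$, then $\mathbb P(N\le m)\to0$.*
2. *If $k(n)-k^*(n)\to\infty$, then $\mathbb P(N\ge m)\to0$.*
3. *If $k(n)-k^*(n)$ is bounded, then $\mathbb P(N>m)\le C/m$ with $C$ independent of $n$ and $m$, and $\liminf_n\mathbb P(N>0)>0$. In particular, the laws of $N$ are tight and do not converge to the point mass at zero.*

**Proof.** Let $n\ge4k$ and expand the square of the sum $S$ in (3.2). Each term is the indicator of an event
$$\{W_i=W_j,\ W_{i'}=W_{j'}\},\qquad i,i'\in J,\quad j,j'\in J+h.$$
Take $B=I_i\cup I_{i'}\subseteq[1,h]$ and $B'=I_j\cup I_{j'}\subseteq[h+1,2h]$. Knowing $\sigma_B$ is the same as knowing $(W_i,W_{i'})$, and knowing $\sigma_{B'}$ is the same as knowing $(W_j,W_{j'})$. On the event these two pairs are equal, so Lemma 2.3 applies and gives
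$$\mathbb ES^2\preceq\sum_{i,i'\in J}e^{-\alpha|I_i\cup I_{i'}|}\sum_{j,j'\in J+h}e^{-\alpha|I_j\cup I_{j'}|}\le D^2.$$
Together with (3.1) and (3.3), this proves (4.1):
$$\mathbb P(N>0)\ge\mathbb P(S>0)\ge\frac{(\mathbb ES)^2}{\mathbb ES^2}\succeq\frac{\xi^4}{(\xi+\xi^2)^2}.$$

For (4.2), let $L=4k+\lceil e^{\alpha k}\rceil$. Since $k\le e^{\alpha k}/\alpha$, we have $n/L\approx\xi$. Place $t=\lfloor n/L\rfloor$ disjoint intervals of length $L$ in $[1,n]$. Let $E_s$ be the event that the $s$th interval contains two distinct windows with the same pattern, so that $N\ge\sum_{s=1}^t\mathbf 1_{E_s}$.

By stationarity and (4.1) with $L$ in place of $n$, we have $\mathbb P(E_s)\succeq1$. By (2.2), there is then $\delta\in(0,1]$, depending only on $\mathcal A$ and $U$, such that $E_s$ has conditional probability at least $\delta$ given the symbols in the other intervals. The conditional mean of $2^{-\mathbf 1_{E_s}}$ is thus at most $1-\delta/2$. Conditioning successively, we get
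$$\mathbb P(N\le m)\le2^m\,\mathbb E\,2^{-N}\le2^m(1-\delta/2)^t\le2^{m+1}e^{-\delta n/(2L)}.$$
This is (4.2), after decreasing $c$ if necessary.

Statement 1 follows from (4.2). Statement 2 and the bound $C/m$ follow from $\mathbb EN\preceq\xi+\xi^2$ by Markov's inequality. The lower bound in statement 3 follows from (4.1). $\square$

The behaviour of the maximal shift-match is a direct consequence.

**Proposition 4.2.** *For $n\ge2$ and $x\ge0$,*
$$\mathbb P\big(M(\sigma,n)\ge k^*(n)+x\big)\preceq e^{-\alpha x},\qquad \mathbb P\big(M(\sigma,n)\le k^*(n)-x\big)\le2\exp\big(-ce^{\alpha(x-1)}\big).$$
*In particular, $M(\sigma,n)-k^*(n)$ is tight, and $M(\sigma,n)/\log n\to1/\alpha$ almost surely.*

**Proof.** The first event is $\{N>0\}$ for $k=\lceil k^*(n)+x\rceil$. Here $\xi\le e^{-\alpha x}\le1$, and Theorem 3.1 applies. The second event is empty if $x>k^*(n)$. Otherwise it is $\{N=0\}$ for $k=\lfloor k^*(n)-x\rfloor+1$. Here $\xi\ge e^{\alpha(x-1)}$, and (4.2) applies.

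With $n=2^r$ and $x=\sqrt r$, both bounds are summable in $r$. The Borel–Cantelli lemma gives the limit along powers of two. Since $M(\sigma,n)$ is nondecreasing in $n$, the limit holds along all integers. $\square$

Convergence in probability is the content of Proposition 4.2 of [3], where the normalization is misprinted. For Hölder potentials, almost sure convergence is proved in [12].

## 5. Two independent strings

Let $\sigma$ and $\eta$ be independent, each with law $\mathbb P$. Following [3], put
$$N(\sigma,\eta,n,k)=\sum_{0\le i,j\le n-k,\ i\ne j}\mathbf 1\{W_i(\sigma)=W_j(\eta)\}.$$
The next statement contains Theorems 5.2 and 5.3 of [3].

**Theorem 5.1.** *Theorems 3.1 and 4.1 hold for $N(\sigma,\eta,n,k)$ under $\mathbb P\otimes\mathbb P$.*

**Proof.** For $k\le n$ the mean is $(n-k+1)(n-k)\sum_w\mathbb P(w)^2$, so Theorem 3.1 follows from (2.3).

Define $S$ by (3.2) with the events $\{W_i(\sigma)=W_j(\eta)\}$. Both (3.3) and Lemma 2.3, now for the pair $\sigma_B,\eta_{B'}$, hold with independence in place of (2.2). Hence the proof of (4.1) is unchanged.

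Given both strings outside an interval, their joint conditional law inside it is the product of the two conditional laws. So (2.2) holds for $\mathbb P\otimes\mathbb P$, with the constants squared. The proof of (4.2) then applies, with $E_s$ the event that $W_i(\sigma)=W_j(\eta)$ for two distinct windows in the $s$th interval. Statements 1–3 follow as before. $\square$

If instead $\eta$ has a stationary Gibbs law $\mathbb Q$ for another interaction $V$ satisfying (2.1), then (2.4) gives
$$\sum_{w\in\mathcal A^k}\mathbb P(w)\mathbb Q(w)\approx e^{-k[p(U)+p(V)-p(U+V)]}.$$
Multiplying by $(n-k+1)(n-k)$ gives the first moment estimate of Theorem 5.4 of [3]. As explained there, for unequal laws the first moment need not locate the threshold.
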